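\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator\im{im}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\rnk{rnk}
\DeclareMathOperator\Ad{Ad}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
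\newcommand{\Hc}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spf}{\mathfrak{sp}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\tbg}{\tilde{\mathbf{g}}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\half}{\tfrac12}
\newcommand{\tri}[1]{\langle #1\rangle}

\begin{document}

\title[Barbasch--Sahi algebras and Dirac cohomology]{Barbasch--Sahi algebras, Harish-Chandra modules for infinitesimal Cherednik algebras, and Dirac cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flake and Sahi proved that the infinitesimal Cherednik algebras of $\GL_n$ are Barbasch--Sahi algebras, and they located enough of the Dirac cohomology of a finite-dimensional irreducible module to recover the module from it. We extend both results. We give a necessary and sufficient condition for an arbitrary Hopf--Hecke algebra over $\CC$ to be a Barbasch--Sahi algebra; for faithful actions it involves only the constant term of the deformation map. We classify the Hopf--Hecke algebras attached to reductive subgroups of an orthogonal group through their Lie algebras, and we show that non-standard Hopf--Hecke algebras exist. For the infinitesimal Cherednik algebras of $\GL_n$ and the infinitesimal Hecke algebras of $\so_N$, with arbitrary parameters, we classify all irreducible Harish-Chandra modules, of finite or infinite dimension, and compute their full Dirac cohomology. For $\GL_n$ we decide exactly when it determines the module.
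\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Dirac operators entered representation theory through Parthasarathy's construction of the discrete series (\cite{Pa}). Vogan attached to every Harish-Chandra module $M$ its Dirac cohomology
\[ H^D(M)=\ker D/(\ker D\cap\im D)\ , \]
where $D$ acts on the tensor product of $M$ with a spin module. His conjecture that a non-zero $H^D(M)$ determines the infinitesimal character is a theorem of Huang and Pand\v{z}i\'c (\cite{HP}), and it has analogs for graded affine Hecke algebras and Drinfeld Hecke algebras (\cite{BCT,Ci}). Flake (\cite{Fl}) placed these results in the setting of Hopf--Hecke algebras. These are PBW deformations $A$ built from a cocommutative Hopf algebra $H$, an orthogonal $H$-module $V$ and a map $\kappa:\Lambda^2V\to H$. He proved Vogan's conjecture whenever $D^2$ has the shape found by Parthasarathy, and called such $A$ Barbasch--Sahi algebras.

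Flake and Sahi (\cite{FS}) verified this condition for the infinitesimal Cherednik algebras $\Hc_\xi$ of Etingof, Gan and Ginzburg (\cite{EGG}). The $\gl_n$-types of a finite-dimensional irreducible $\Hc_\xi$-module form a box (\cite{DT}). Flake and Sahi showed that the dominant corners of the box contribute to the Dirac cohomology, which therefore determines the module. They found no further contributions in examples, but did not exclude them in general. They also asked for a classification of Barbasch--Sahi algebras, asked whether every Hopf--Hecke algebra is ``standard'', and proposed to study the orthogonal analogs of $\Hc_\xi$. We address all four points.

Our first result characterizes the Barbasch--Sahi algebras among all Hopf--Hecke algebras over $\CC$ (Theorem~\ref{thm-BS}). Write $H=\U(\g)\rtimes\CC[G]$. If $\g$ and $G$ act faithfully on $V$, the criterion is this: \emph{$A$ is a Barbasch--Sahi algebra if and only if the constant term of $\kappa$ is the form $\tri{v,Xw}$ for some $X\in\g$.} If it is not, adjoining one primitive element to $H$ repairs the defect. The proof shows that $\kappa$ is essentially a gradient whose Hessian is an algebraic curvature tensor. Together with Berger's list of holonomy algebras, this classifies the Hopf--Hecke algebras for reductive $\g\subset\so(V)$ (Theorem~\ref{thm-reductive}): non-linear deformations come only from $\gl_n$ and $\so_N$. We also show that $\U(\slf_3)$ is a non-standard Barbasch--Sahi algebra (Proposition~\ref{prop-nonstandard}).

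Our second result treats these two non-linear families for all irreducible Harish-Chandra modules (Theorems~\ref{thm-class} and~\ref{thm-Dirac}). For $\Hc_\xi$ it reads as follows. The parameter $\xi$ is encoded by a polynomial $F$. Choose a polynomial $\chi$ with $\deg(\chi-F)<n$ and a coset $\Lambda\in\CC/\ZZ$. The roots of $\chi$ in $\Lambda+\half$, which we call walls, cut $\Lambda$ into intervals. \emph{The irreducible Harish-Chandra modules correspond to these data together with a choice of $n$ intervals $Q_1>\dots>Q_n$, and
\[ M=\bigoplus_{\ell\in Q_1\times\dots\times Q_n}V_{\ell-\rho}\ ,\qquad H^D(M)=\bigoplus_m V_{m-\rho}\ , \]
where $m$ runs over the strictly decreasing tuples in which each $m_i$ is a wall bounding $Q_i$.} In particular, the part found in \cite{FS} is always the whole Dirac cohomology. With $n-1$ walls $H^D(M)$ vanishes, with $n$ walls it is shared by $n+1$ modules, and with more walls it determines $M$ (Corollary~\ref{cor-A}). The main tool is a decomposition of $D$ into anticommuting operators whose squares are, up to explicit factors, values of $\chi$. We do not treat modules which are not locally finite over $\g$.

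Several ingredients have predecessors. The integration step in Proposition~\ref{prop-Jacobi} adapts the Koszul complex argument of \cite[Thm.~3.5]{EGG}, which concerns $V=\h\oplus\h^*$ with $\h$ irreducible. The deformations for $\gl_n$ and $\so_N$ were classified in \cite[Thm.~4.2]{EGG} and \cite[Thm.~1.4]{Ts}, their Casimir elements appear in \cite{DT,Ts}, and they are related to $W$-algebras in \cite{LT,Ts}. The finite-dimensional case of Theorem~\ref{thm-class} for $\gl_n$ is \cite[Thm.~4.1]{DT}. For linear $\kappa$, that theorem recovers the classical descriptions of the irreducible modules of the Lorentz groups and of the universal cover of $\mathsf{SU}(n,1)$ (\cite{Hi,Kr}), and the Dirac cohomology of the finite-dimensional ones is known from \cite{Ko,HKP}.

\medskip

\textbf{Organization of this paper.} Section~\ref{sec-PBW} solves the Jacobi identity and derives the classification and the non-standard example. Section~\ref{sec-BS} contains the criterion for Barbasch--Sahi algebras. Section~\ref{sec-HC} is devoted to Harish-Chandra modules and their Dirac cohomology. The classification of holonomy algebras is used only in Theorem~\ref{thm-reductive}.

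\section{Deformation maps of Hopf--Hecke algebras}\label{sec-PBW}

We work over $\CC$. Every cocommutative Hopf algebra has the form $H=\U(\g)\rtimes\CC[G]$ for a Lie algebra $\g$ and a group $G$, on which we impose no finiteness conditions. Thus $H=\bigoplus_{g\in G}H_g$ with $H_g=\U(\g)g$. We let $H$ act on itself by the adjoint action, whose invariants are the central elements.

We fix a finite-dimensional $H$-module $V$ with a non-degenerate invariant symmetric form $\tri{\cdot,\cdot}$ and dual bases $(v_k),(v^k)$. The operators of $X\in\g$ and $g\in G$ on $V$ are $X_V$ and $g_V$. Let $\mathfrak r\subset\so(V)$ be the image of $\g$, let $\mathfrak n\subset\g$ and $G^\circ\subset G$ be the kernels of the actions, and put $H^\circ=\bigoplus_{g\in G^\circ}H_g$.

The Clifford algebra $C$, with relations $vw+wv=2\tri{v,w}$, is identified with $\Lambda V$ by antisymmetrization. A subscript $[k]$ denotes the component in $\Lambda^kV$. For even $a\in C$ we have $[v,a]=2\iota_va$, where $\iota_v$ is contraction. The isomorphism $\gamma:\so(V)\to\Lambda^2V$ is defined by $[\gamma(X),v]=Xv$.

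\subsection{The Jacobi property}
For a linear map $\kappa:\Lambda^2V\to H$, let $A=A_{H,V,\kappa}$ be the quotient of $T(V)\rtimes H$ by the relations $[v,w]=\kappa(v,w)$. It is a \emph{Hopf--Hecke algebra} if its associated graded algebra is $S(V)\rtimes H$. This happens if and only if $\kappa$ is $H$-equivariant and has the \emph{Jacobi property}: the cyclic sum over $v,w,v'$ of
\[ \kappa(v,w)_{(1)}\ot\kappa(v,w)_{(2)}v'-\kappa(v,w)\ot v' \]
vanishes in $H\ot V$ (see \cite[Sec.~2.1]{FS}, \cite[Thm.~2.4]{EGG}). We then call $\kappa$ a \emph{deformation map}.

\begin{defn}[$K,K_g,K^\circ$] We encode $\kappa$ by the element
\[ K=\half\sum_{k,l}\kappa(v_k,v_l)\ot v^k\wedge v^l\in H\ot\Lambda^2V\ . \]
The components of $\kappa$ and $K$ in $H_g$ are $\kappa_g$ and $K_g$, and $K^\circ=\sum_{g\in G^\circ}K_g$.
\end{defn}

We identify $\U(\g)$ with $S(\g)$ by symmetrization, which is an equivariant isomorphism of coalgebras.

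\begin{defn}[$\Oc,x,\omega,\bg,d$] Choose a basis $b_1,\dots,b_e$ of $\mathfrak r$. Let $\partial_a$ be the derivation of $S(\g)$ sending $X\in\g$ to the $b_a$-coordinate of $X_V$. The local ring $\Oc=\CC[[\partial_1,\dots,\partial_e]]$ acts on each $H_g=S(\g)g$. So an element $a\in\Oc\ot N$, for a vector space $N$, defines a map $H\to H\ot N$, $h\mapsto ah$. We put
\[ x=\sum_a\partial_a\ot b_a\ ,\qquad \omega=\gamma(x)\ ,\qquad \bg=e^xg_V\ ,\qquad dp=\omega p=\sum_a\partial_ap\ot\gamma(b_a)\ . \]
\end{defn}

The coproduct of $S(\g)$ is given by Taylor's formula. Hence
\begin{equation}\label{eq-Taylor}
 h_{(1)}\ot h_{(2)}v=(\bg v)h\ ,\qquad h'_{(1)}\ot\gamma(h'_{(2)})=e^{\omega}h'
\end{equation}
for $h\in H_g$, $v\in V$ and $h'\in\U(\g)$, where $\gamma$ is extended to an algebra map $\U(\g)\to C$. On $H^\circ$, the map defined by $a\in\Oc\ot N$ is the coproduct, followed on the second factor by the projection $H^\circ\to\U(\mathfrak r)=S(\mathfrak r)$ and the pairing with $a$. It is therefore $H$-linear when $N$ is an $H$-module and $a$ is invariant. This applies to $\omega$ and $e^\omega$.

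\begin{lem}\label{lem-Jacobi} The Jacobi property is equivalent to
\begin{equation}\label{eq-Jacobi}
 (\bg-1)v\wedge K_g=0\qquad\text{for all }g\in G,\ v\in\Oc\ot V\ .
\end{equation}
\end{lem}
\begin{proof} By \eqref{eq-Taylor}, the Jacobi property says that the cyclic sum of $((\bg-1)v')\kappa_g(v,w)$ vanishes for every $g$. Pairing with a fourth vector $v''$ turns this into $(\bg^{-1}-1)v''\wedge K_g=0$. The operators $\bg^{-1}-1$ and $\bg-1$ have the same image in $\Oc\ot V$.
\end{proof}

\begin{prop}\label{prop-Jacobi} Let $\kappa$ be a deformation map and $g\in G$.
\begin{enumerate}
\item[(a)] $K_g=0$ unless $\rnk(g_V-1)$ is $0$ or $2$.
\item[(b)] If the rank is $2$, choose $u_1,u_2$ in the image of $\bg-1$ with linearly independent constant terms. Then $K_g=(u_1\wedge u_2)h$ for some $h\in H_g$.
\item[(c)] If $g\in G^\circ$, then $K_g=dp+\tau$ with $p\in H_g$, $(\omega\wedge\omega)p=0$ and $\tau\in S(\mathfrak n)g\ot\Lambda^2V$. Conversely, every such element satisfies \eqref{eq-Jacobi}.
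\end{enumerate}
\end{prop}

\begin{proof} Let $k=\rnk(g_V-1)$. Choose $u_1,\dots,u_k$ in the image of $\bg-1$ with independent constant terms and extend them to an $\Oc$-basis $(u_j)$ of $\Oc\ot V$. By \eqref{eq-Jacobi}, a term $u_i\wedge u_j$ can occur in $K_g$ only if $\{1,\dots,k\}\subset\{i,j\}$. This proves (b), and (a) for $k\geq3$.

Let $k=1$, so that $g_V$ is the reflection in a non-isotropic vector $a$, and suppose $\kappa_g\neq0$. Take $h'g\in\im\kappa_g$ with $h'\in\U(\g)$ of maximal degree. For $X\in\g$, the element
\[ [X,h'g]=\big([X,h']+h'(X-\Ad_gX)\big)g \]
lies in $\im\kappa_g$ too, which forces $\Ad_gX=X$. So $g$ commutes with $H_g$, and equivariance gives $\kappa_g(gv,gw)=\kappa_g(v,w)$. Thus $K_g\in H_g\ot\Lambda^2(a^\perp)$. By \eqref{eq-Jacobi} with $v=a$, the part of $K_g$ of top degree in $S(\g)$ has zero wedge product with $a$. It must then vanish, a contradiction.

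Let $k=0$. Then $\bg-1$ is $x$ times an invertible operator, and $xv=-2\iota_v\omega$. So \eqref{eq-Jacobi} reads $\iota_v\omega\wedge K_g=0$. In an orthonormal basis, the tensor $\omega_{ij}(K_g)_{kl}$ is skew in each pair of indices and satisfies the first Bianchi identity. As for the Riemann tensor, it is then symmetric under exchange of the pairs, and its full antisymmetrization $\omega\wedge K_g$ is zero.

Extend $(b_a)$ to a basis of $\so(V)$, put $\partial_a=0$ for $a>e$, and write $K_g=\sum_aK_a\ot\gamma(b_a)$. The pair symmetry says $\partial_aK_{a'}=\partial_{a'}K_a$ for all $a,a'$. By the Poincar\'e lemma there is $p\in H_g$ with $K_a=\partial_ap$ for $a\leq e$. For $a>e$, all derivatives of $K_a$ vanish, so $K_a\in S(\mathfrak n)g$. Hence $K_g=dp+\tau$, and $(\omega\wedge\omega)p=\omega\wedge K_g=0$. The converse follows from $2\iota_v\omega\wedge\omega=\iota_v(\omega\wedge\omega)$.
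\end{proof}

We call the action \emph{faithful} if $\mathfrak n=0$ and $G^\circ=\{1\}$.

\begin{cor}\label{cor-faithful} For a faithful action there are unique $J\in\so(V)$ and $p\in S^{\geq2}(\g)$ with
\[ K_1=1\ot\gamma(J)+dp\ . \]
Both are $H$-invariant, and $(\omega\wedge\omega)p=0$.
\end{cor}
\begin{proof} In Proposition~\ref{prop-Jacobi}(c), drop the constant term of $p$ and absorb its linear term into $\tau$. Uniqueness holds because $d$ is injective in positive degrees, and it implies invariance.
\end{proof}

Explicitly, $J$ describes the constant term: $\varepsilon(\kappa_1(v,w))=\half\tri{v,Jw}$, where $\varepsilon$ is the counit.

\subsection{Deformation maps for reductive Lie algebras}
Let $H=\U(\g)$, where $\g\subset\so(V)$ is the Lie algebra of a reductive subgroup of the orthogonal group. We may choose a Euclidean real form of $V$ for which $\g$ is defined over $\mathbb R$.

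\begin{defn}[$\Pc^k,\Rc$] We put
\[ \Pc^k(\g)=\{p\in S^k(\g)^\g:(\omega\wedge\omega)p=0\}\ ,\qquad \Rc(\g)=\{R\in S^2(\g):(\omega\wedge\omega)R=0\}\ . \]
\end{defn}

By Proposition~\ref{prop-Jacobi} and Corollary~\ref{cor-faithful}, the deformation maps are parametrized by $\so(V)^\g\oplus\bigoplus_{k\geq2}\Pc^k(\g)$. The following lemma recovers the parameter counts of \cite{EGG,Ts}.

\begin{lem}\label{lem-classical} For $\gl_n$ acting on $\CC^n\oplus(\CC^n)^*$ we have $\dim\Pc^k=1$ for all $k\geq0$. For $\so_N$ acting on $\CC^N$, $N\geq3$, the dimension is $1$ for even $k$ and $0$ for odd $k$.
\end{lem}
\begin{proof} Let $I\subset S(\g^*)$ be the ideal generated by the coefficients of $\omega\wedge\omega$. Then $\Pc^k$ is dual to the degree $k$ part of $S(\g^*)^\g/I^\g$. For $\gl_n$, the ideal is generated by the $2\times2$ minors, so it contains all coefficients of the characteristic polynomial other than the leading one and the trace. For $\so_N$, it is generated by the $4\times4$ Pfaffians, so it contains all larger Pfaffians and hence all standard basic invariants except $\Tr x^2$. No power of the remaining generator lies in $I$, since it is non-zero on a semisimple element of rank $2$ on $V$, where $I$ vanishes.
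\end{proof}

The space $\Rc(\g)$ consists of the algebraic curvature tensors with values in $\g$. Their values span an ideal $\g'$ of $\g$, defined over $\mathbb R$. Decompose the real form of $V$ orthogonally into a trivial $\g'$-module $V_0$ and non-trivial irreducible ones $V_1,\dots,V_s$. For $R\in\Rc(\g)$ and $i\neq j$, pair symmetry gives $R(V_i,V_j)=0$, and then the Bianchi identity gives $R(V_i,V_i)V_j=0$. Hence
\[ \g'=\g_1\oplus\dots\oplus\g_s\ ,\qquad \Rc(\g)=\Rc(\g_1)\oplus\dots\oplus\Rc(\g_s)\ , \]
where $\g_i$ acts only on $V_i$ and is spanned by the values of $\Rc(\g_i)$. By the results of Berger and Alekseevskii (\cite{Be,Al}; see also \cite[Table~1]{CS}), each $\g_i$ with its complexified module is one of the following.
\begin{enumerate}
\item[(i)] $\gl_n$ or $\so_N$ as in Lemma~\ref{lem-classical}.
\item[(ii)] $\slf_n$ or $\spf_{2n}$ on the sum of the standard module and its dual, $G_2$ on $\CC^7$, or $\mathfrak{spin}_7$ on $\CC^8$. All elements of $\Rc(\g_i)$ are Ricci-flat.
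\item[(iii)] $\spf_{2n}\oplus\slf_2$ on $\CC^{2n}\ot\CC^2$, $n\geq2$. Here $\Rc(\g_i)=\CC R_0\oplus\Rc(\spf_{2n})$.
\item[(iv)] The isotropy representation of any other irreducible symmetric space. Here $\Rc(\g_i)=\CC R_0$.
\end{enumerate}
In (iii) and (iv), $R_0$ is the curvature tensor of the symmetric space, a non-degenerate invariant element of $S^2(\g_i)$.

\begin{thm}\label{thm-reductive} The deformation maps for $(\U(\g),V)$ are given exactly by
\[ K=1\ot\gamma(J)+dp_1+\dots+dp_s\ ,\qquad J\in\so(V)^\g\ ,\quad p_i\in\bigoplus_{k\geq2}\Pc^k(\g_i)\ . \]
The last space is described by Lemma~\ref{lem-classical} in case \textup{(i)}, is zero in case \textup{(ii)}, and equals $\CC R_0$ in cases \textup{(iii)} and \textup{(iv)}.
\end{thm}
\begin{proof} View $p\in S^k(\g)$, $k\geq2$, as a polynomial on $\g^*$. It is killed by $\omega\wedge\omega$ if and only if its Hessian takes values in $\Rc(\g)$. The Hessian is then block diagonal, so $p=\sum p_i$ with $p_i\in S^k(\g_i)$. As each $\g_i$ commutes with a complementary ideal, $\Pc^k(\g)=\bigoplus_i\Pc^k(\g_i)$. Let now $p\in\Pc^k(\g_i)$.

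In case (ii), the Ricci tensor of the Hessian of $p$ is a non-zero multiple of $x^2p$. So $p$ is killed by the entries of the matrix $x^2$, and hence by $\Tr(x^j|_W)$ for all $j\geq2$ and all submodules $W$. For the four Lie algebras in question, these traces generate the invariant polynomials. The pairing of $S^k(\g_i)^{\g_i}$ with $S^k(\g_i^*)^{\g_i}$ is perfect, so $p=0$.

In case (iv), the Hessian is $fR_0$ for a polynomial $f$. The third derivative $df\ot R_0$ is symmetric and $R_0$ has rank at least $2$, so $f$ is constant and $p\in\CC R_0$. In case (iii), the Hessian is $fR_0$ plus a term in $S^2(\spf_{2n})$. Its mixed block vanishes, so $p$ is the sum of polynomials in the two factors. The preceding argument, applied to the $\slf_2$-part, shows that $f$ is constant. After subtracting a multiple of $R_0$ we are in case (ii).
\end{proof}

\subsection{A non-standard Hopf--Hecke algebra}
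Flake and Sahi filter $H$ by subspaces which we denote by $\mathcal F_i$. For $H=\U(\g)$, formula \eqref{eq-Taylor} shows that $\mathcal F_i$ is the joint kernel of the minors of size $i+1$ of $e^x-1$, or equivalently of $x$. A deformation map is \emph{standard} if it is a sum of three terms, indexed by $i=0,1,2$, where the $i$-th term arises from an $\mathcal F_i$-valued skew form by applying $e^x-1$ to $i$ of its two arguments and, for $i=1$, adding the two possibilities (\cite[Sec.~2.1]{FS}). Symmetric pairs were listed in \cite[Sec.~2.4]{EGG} as a separate source of deformations. They can indeed lie outside the standard family.

\begin{prop}\label{prop-nonstandard} Let $\g=\so_3$, let $V$ be the space of symmetric traceless $3\times3$ matrices, and let $\kappa$ be the commutator. Then $A=\U(\slf_3)$ is a non-standard Hopf--Hecke algebra.
\end{prop}
\begin{proof} Put $q=\Tr x^2$. The quadrics on $\g$ are the sum of an irreducible module and $\CC q$, and the cubics are the sum of an irreducible module and $q\g^*$. In each case the two summands are non-isomorphic. A non-zero nilpotent element has rank $4$ on $V$. So the span of the minors of size $2$, and likewise of size $3$, is not divisible by $q$ and contains the first summand.

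The eigenvalues of an element of $\g$ are $0,\pm t,\pm2t$. The sums of the principal minors of sizes $2$ and $4$ are therefore non-zero multiples of $q$ and $q^2$. The partial derivatives of the latter span $q\g^*$, and they are combinations of minors of size $3$. Thus the minors of size $i+1$ span all forms of degree $i+1$ for $i=0,1,2$, and $\mathcal F_i\subset S^{\leq i}(\g)$. Since $e^x-1$ lowers degrees, every standard map is scalar-valued. The commutator is not.
\end{proof}

By Corollary~\ref{cor-BS} below, this is also a Barbasch--Sahi algebra. So both inclusions left undecided in the diagram of \cite[Sec.~3]{FS} are proper.

\section{The square of the Dirac element}\label{sec-BS}

Let $A$ be any Hopf--Hecke algebra. Its Dirac element $D=\sum_kv_k\ot v^k\in A\ot C$ is $H$-invariant, and
\begin{equation}\label{eq-D2}
 D^2=\Omega\ot1+K\ ,\qquad\Omega=\sum_kv_kv^k\ .
\end{equation}
For $g\in G$ with $\det g_V=1$, choose a lift $\tilde g\in\Spin(V)$ of $g_V$, with $\tilde g=1$ for $g\in G^\circ$. The element $\tbg=e^\omega\tilde g\in\Oc\ot C$ satisfies $\tbg v=(\bg v)\tbg$. By \eqref{eq-Taylor}, the image of the even part of Flake's pin cover under the diagonal map $\Delta_C$ is
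\[ \Ec=\bigoplus_{\det g_V=1}\tbg H_g\ \subset\ H\ot C\ . \]
In particular $\Delta_C(\beta)=e^\omega\beta$ for $\beta\in\U(\g)$. The space $\Ec$ is an $H$-submodule and commutes with $D$ (\cite[Lem.~3.9]{Fl}).

By definition, $A$ is a \emph{Barbasch--Sahi algebra} if $D^2\in Z(A\ot C)+\Ec$. Taking even parts, this means
\begin{equation}\label{eq-Parth}
 D^2=z\ot1+Y\qquad\text{with }z\in Z(A),\ Y\in\Ec\ .
\end{equation}
Vogan's conjecture holds for such algebras by \cite[Thm.~4.3]{Fl}.

\begin{lem}\label{lem-rank2} Let $\rnk(g_V-1)=2$. Then the map $Y\mapsto Y_{[2]}$ is injective on $\tbg H_g$, and there is $Y_g\in\tbg H_g$ with $K_g-Y_g\in H\ot1$.
\end{lem}
\begin{proof} We have $\det g_V=(-1)^{\rnk(g_V-1)}=1$. The element $\tilde g$ commutes with the fixed vectors of $g_V$, so it lies in $\CC\oplus\Lambda^2((g_V-1)V)$. It is not a scalar, so $\tilde g_{[2]}\neq0$. Hence some coefficient of $\tbg_{[2]}$ is a unit in $\Oc$, which gives injectivity.

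Write $K_g=(u_1\wedge u_2)h$ as in Proposition~\ref{prop-Jacobi}. We may assume $h\neq0$, so that its annihilator $\mathfrak a\subset\Oc$ is a proper ideal. Extend $u_1,u_2$ to a basis $(u_j)$ with dual basis $(u^j)$. By \eqref{eq-Jacobi}, $\tri{(\bg-1)v,u^j}\in\mathfrak a$ for all $v$ and all $j\geq3$. So modulo $\mathfrak a$ these $u^j$ are fixed by $\bg$, commute with $\tbg$, and have zero contraction with $\tbg$. Therefore $\tbg\equiv t_0+t\,u_1\wedge u_2$ modulo $\mathfrak a$ for some $t_0,t\in\Oc$. Here $t$ is a unit because $\tilde g_{[2]}\neq0$. Take $Y_g=\tbg\,t^{-1}h$.
\end{proof}

In $\Oc\ot C$ we have $\omega^2=q+\omega\wedge\omega$ with $q=\frac18\Tr x^2$. The power series $\mathsf s=\sinh\sqrt q/\sqrt q$ is an invariant unit of $\Oc$.

\begin{lem}\label{lem-exp} Let $\beta\in H^\circ$. Then $e^\omega\beta\in H\ot(\CC\oplus\Lambda^2V)$ if and only if $(\omega\wedge\omega)\beta=0$. In this case $(e^\omega\beta)_{[2]}=d(\mathsf s\beta)$.
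\end{lem}
\begin{proof} We compute modulo the annihilator of $\beta$. If $\omega\wedge\omega\equiv0$, then $e^\omega\equiv\cosh\sqrt q+\mathsf s\,\omega$. Conversely, suppose that $e^\omega$ has components only in degrees $0$ and $2$. The anti-automorphism of $C$ fixing $V$ acts by $-1$ on $\Lambda^2V$ and sends $e^\omega$ to $e^{-\omega}$. So $\cosh\omega$ is a scalar. As $\omega^2$ is a power series in $\cosh\omega-1$, it is a scalar too.
\end{proof}

\begin{thm}\label{thm-BS} A Hopf--Hecke algebra over $\CC$ is a Barbasch--Sahi algebra if and only if $K^\circ=dp$ for some $p\in H^\circ$ which is central in $H$.
\end{thm}
\begin{proof} Suppose $K^\circ=dp$ with $p$ central. The Jacobi property gives $(\omega\wedge\omega)p=\omega\wedge K^\circ=0$. By Lemma~\ref{lem-exp}, $Y^\circ=e^\omega\mathsf s^{-1}p$ is an invariant element of $\Ec$ with $K^\circ-Y^\circ\in H\ot1$. Let $Y'$ be the sum of the elements $Y_g$ of Lemma~\ref{lem-rank2}. By Proposition~\ref{prop-Jacobi}(a), $Y'_{[2]}=K-K^\circ$, which is invariant. The map $Y\mapsto Y_{[2]}$ is $H$-linear and injective on the submodule $\bigoplus_{\rnk(g_V-1)=2}\tbg H_g$, so $Y'$ is invariant.

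With $Y=Y^\circ+Y'$, formula \eqref{eq-D2} gives $D^2-Y=z\ot1$ for an invariant $z\in A$. Thus $z$ commutes with $H$. Since $D$ commutes with $D^2$ and $Y$, we have $\sum_k[z,v_k]\ot v^k=0$. So $z$ is central.

Conversely, assume \eqref{eq-Parth}. Then $Y$ is invariant, lies in $H\ot(\CC\oplus\Lambda^2V)$, and satisfies $Y_{[2]}=K$. Its component in $H^\circ\ot C$ is invariant and has the form $e^\omega\beta$. The map $\beta\mapsto e^\omega\beta$ is injective and $H$-linear, so $\beta$ is central. By Lemma~\ref{lem-exp}, $K^\circ=d(\mathsf s\beta)$.
\end{proof}

\begin{cor}\label{cor-BS} Suppose that the action is faithful, and let $J$ be the constant term from Corollary~\ref{cor-faithful}.
\begin{enumerate}
\item[(a)] $A$ is a Barbasch--Sahi algebra if and only if $J\in\g$. This is automatic if $\so(V)^H\subset\g$.
\item[(b)] If $J\notin\g$, the same $\kappa$ defines a Barbasch--Sahi algebra over $H\ot\CC[J]$, with $J$ primitive.
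\end{enumerate}
\end{cor}
\begin{proof} If $J\in\g$, then $K_1=d(J+p)$. Conversely, the constant term of any $dp'$ lies in $\gamma(\g)$. This proves (a). For (b), note that $\gamma(J)$ commutes with $\gamma(\g)$ and with every $\tbg$. By Corollary~\ref{cor-faithful} and Lemma~\ref{lem-rank2} it commutes with $K$. So $\kappa$ is equivariant for $H\ot\CC[J]$, and (a) applies.
\end{proof}

\begin{rem} For $\g=0$, part (a) recovers the fact that a rational Cherednik algebra is a Barbasch--Sahi algebra exactly when $t=0$ (\cite{Ci}). For $\gl_n$ it recovers the result of \cite{FS} on $\Hc_\xi$. It also shows that all infinitesimal Hecke algebras of $\so_N$ are Barbasch--Sahi algebras.
\end{rem}

\section{Infinitesimal Cherednik algebras and their orthogonal analogs}\label{sec-HC}

From now on $H=\U(\g)$, and $(\g,V)$ is of one of three types:
\begin{enumerate}
\item[(A)] $\g=\gl_n$ and $V=\h\oplus\h^*$ with $\h=\CC^n$, $n\geq1$;
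\item[(B)] $\g=\so_{2n+1}$ and $V=\CC^{2n+1}$, $n\geq1$;
\item[(D)] $\g=\so_{2n}$ and $V=\CC^{2n}$, $n\geq2$.
\end{enumerate}
Weights are written in the standard basis $e_1,\dots,e_n$, with the standard bilinear form. ``Dominant'' includes integrality with respect to the roots, and $V_\la$ is the irreducible $\g$-module with highest weight $\la$. We always write $\ell=\la+\rho$ and $m=\mu+\rho$, where $\rho$ is the half sum of the positive roots. We fix an irreducible $C$-module $S$. The even part of $C$ acts faithfully on it.

\subsection{Tensor products with the spin module}
The weights of $S$ are the $\ep/2$ with $\ep\in\{\pm1\}^n$. Call $\ep$ \emph{admissible} for a dominant $\la$ if $\la+\ep/2$ is dominant. Equivalently, $\tri{\ep,\alpha}\geq0$ for all simple roots $\alpha$ orthogonal to $\la$. By the Pieri rules, $V_\la\ot S$ is the sum of the $V_{\la+\ep/2}$ over the admissible $\ep$. Likewise $V_\la\ot V$ is multiplicity-free. Its highest weights, the \emph{neighbors} of $\la$, are the dominant weights $\la\pm e_i$ (in \emph{direction} $i$), together with $\la$ itself (in direction $0$) in type B when $\la_n>0$.

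Inspecting the simple roots gives two facts.
\begin{enumerate}
\item[(S1)] Changing the first negative entry of an admissible $\ep$ keeps it admissible. So the admissible $\ep$ are connected by single sign changes.
\item[(S2)] If $\la-e_i$ is dominant whenever $\ep_i=-1$, then $\ep$ is admissible.
\end{enumerate}
Put $e_0=0$ and $\ep_0=1$. By (S2), any neighbors of $\la$ in distinct directions $i$ have the form $\la+\ep_ie_i$ for a single admissible $\ep$.

\begin{defn}[$\Ic,r,u_i,\delta_i,f{[\mu]}$] Let $\Ic$ be $\{0,1,\dots,n\}$ in type B and $\{1,\dots,n\}$ otherwise, and let $r=|\Ic|$. Put $u(t)=t$ in type A and $u(t)=t^2$ otherwise. For dominant $\mu$, the \emph{nodes} $u_i=u(m_i)$, together with $u_0=0$ in type B, are distinct. For a polynomial $f$ we define
\[ \delta_i(\mu)=\prod_{j\in\Ic\setminus\{i\}}(u_i-u_j)\ ,\qquad f[\mu]=\sum_{i\in\Ic}\frac{f(u_i)}{\delta_i(\mu)}\ . \]
\end{defn}

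The divided difference $f[\mu]$ vanishes if $\deg f<r-1$. For $f=u^{r-1+k}$ it is the complete homogeneous symmetric polynomial of degree $k$ in the nodes.

Let $c:V\ot S\to S$ be Clifford multiplication, and define $c^*:S\to V\ot S$ by $c^*s=\sum_kv_k\ot v^ks$. For a neighbor $\la'$ of $\la$, let $P_{\la'}$ be the projection of $V_\la\ot V$ onto $V_{\la'}$. Then $cP_{\la'}c^*$ is an endomorphism of $V_\la\ot S$. It vanishes on $V_{\la+\ep/2}$ unless $\la'=\la+\ep_ie_i$ for some $i\in\Ic$. The remaining eigenvalues are found by a resolvent computation in the style of Perelomov and Popov (\cite{PP}).

\begin{lem}\label{lem-6j} Let $\ep$ be admissible for $\la$, let $\mu=\la+\ep/2$, and let $\la'=\la+\ep_ie_i$ be a neighbor of $\la$. Then $cP_{\la'}c^*$ acts on $V_\mu$ by $C(\la,\la')/\delta_i(\mu)$, where $C(\la,\la')$ is non-zero and independent of $\ep$.
\end{lem}
\begin{proof} In types B and D put $W=V$. In type A let $W=\h$ if $\ep_i=1$ and $W=\h^*$ otherwise, and replace $c,c^*$ by their $W$-components. Let $\Ic'$ be the set of $j\in\Ic$ for which $\ep_je_j$ is a weight of $W$.

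For a $\g$-module $U$, let $\Xi_U$ be the action on $W\ot U$ of the invariant tensor in $\g\ot\g$ corresponding to the standard form on weights. On $V_{\nu'}\subset W\ot V_\nu$ it is the scalar $\half(|\nu'+\rho|^2-|\nu+\rho|^2)-c_0$, where $c_0=\rho_1+\half$. Moreover
\[ \Xi_S=\half-\half c^*c\ . \]
Indeed, in types B and D and an orthonormal basis, $\Xi_S=-\half\sum_{a\neq b}E_{ab}\ot v_av_b$ and $c^*c=\sum_{a,b}E_{ab}\ot v_av_b$. For $W=\h$, with dual bases $(y_a),(x_a)$ of $\h,\h^*$, we have $\Xi_S=\half\sum E_{ab}\ot(\delta_{ab}-x_ay_b)$ and $c^*c=\sum E_{ab}\ot x_ay_b$. The case $W=\h^*$ is symmetric.

On the space $\Hom_\g(V_\mu,V_\la\ot W\ot S)$ consider the operators
\[ L=\Xi_{V_\la}+c_0\ ,\qquad L'=\Xi_{V_\la\ot S}+c_0-\half=L-\half c^*c\ . \]
Decomposing $V_\la\ot W$ first, we see that $L$ has one eigenvalue $a_j$ for each $j\in\Ic'$ such that $\la+\ep_je_j$ is a neighbor of $\la$. Decomposing $V_\la\ot S$ first, $L'$ has one eigenvalue $a_j'$ for each $j\in\Ic'$ such that $\mu-\ep_je_j$ is a neighbor of $\mu$. Here
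\[ a_j=\ep_jm_j\ ,\quad a'_j=a_j-1\quad(j\geq1)\ ,\qquad a_0=0\ ,\quad a_0'=-\half\ . \]
The $a_j$ are distinct, and so are the $a_j'$.

We claim that the numbers missing from either spectrum are exactly those involved in a coincidence $a_j=a'_k$. Suppose $\la+\ep_je_j$ fails to be dominant because of a simple root $\alpha$ with two non-zero entries. Then $\tri{\la,\alpha}=0$, and dominance of $\mu$ forces $\alpha=\ep_ke_k-\ep_je_j$ for some $k\in\Ic'$. So $a_k-a_j=\tri{m,\alpha}=1$. The same argument, with the roles of $\la$ and $\mu$ exchanged, applies if $\mu-\ep_ke_k$ fails in this way. Conversely, if $a_k-a_j=1$ with $j,k\geq1$, then $\ell+\ep_je_j$ and $m-\ep_ke_k$ are both orthogonal to the root $\ep_ke_k-\ep_je_j$, so both numbers are missing. All other omissions and coincidences occur in type B. If $\la_n=0$, then $a_0=a'_n$ and both are missing. If $\mu_n=0$, then $a_n=a_0'$ and both are missing. This proves the claim.

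The operator $c^*c$ factors through the line $\Hom_\g(V_\mu,V_\la\ot S)$. On that line we therefore get
\[ 1+\half c(y-L)^{-1}c^*=\frac{\det(y-L')}{\det(y-L)}=\prod_{j\in\Ic'}\frac{y-a_j'}{y-a_j}\ . \]
The required scalar is twice the residue at $y=a_i$, and it is non-zero by the claim. Put $\ell'=\la'+\rho$. For $i\geq1$, the residue times $\delta_i(\mu)$ equals
\[ \prod_{j\neq i}(\ell_i'-\ell_j)\ ,\qquad m_i\ell_i'\prod_{j\neq i}(\ell_i'^2-\ell_j^2)\ ,\qquad \prod_{j\neq i}(\ell_i'^2-\ell_j^2) \]
in types A, B, D respectively, with $1\leq j\leq n$. In the last two types this uses $(a_i-a_j+1)(a_i+a_j)=\ell_i'^2-\ell_j^2$. For $i=0$ it equals $\half\prod_j(\frac14-\ell_j^2)$. As $m_i=\half(\ell_i+\ell_i')$, these expressions depend only on $\la$ and $\la'$.
\end{proof}

\subsection{The algebras $A_F$}
For a polynomial $F$, the Harish-Chandra isomorphism gives a central element $\beta_F\in\U(\g)$ acting on every $V_\mu$ by $F[\mu]$.

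\begin{prop}\label{prop-AF} The element $K=\Delta_C(\beta_F)_{[2]}$ defines a Hopf--Hecke algebra $A_F$, in which
\[ D^2=z\ot1+\Delta_C(\beta_F)\qquad\text{with $z$ central.} \]
Every Hopf--Hecke algebra for $(\g,V)$ is of this form.
\end{prop}
\begin{proof} Let $\la$ be far from the walls of the Weyl chamber, so that all possible neighbors exist. Put $u_{\la'}=u(\ell_i\pm\half)$ for $\la'=\la\pm e_i$, and $u_{\la'}=0$ for $\la'=\la$. By Lemma~\ref{lem-6j}, on $V_\la\ot S$ we have
\[ \Delta_C(\beta_F)=\sum_{\la'}\frac{F(u_{\la'})}{C(\la,\la')}\,cP_{\la'}c^*\ . \]
The right-hand side lies in $\End(V_\la)\ot(\CC\oplus\Lambda^2V)$. No non-zero element of $\U(\g)$ kills all such $V_\la$, so $\Delta_C(\beta_F)\in H\ot(\CC\oplus\Lambda^2V)$. By Lemma~\ref{lem-exp}, $(\omega\wedge\omega)\beta_F=0$ and $K=d(\mathsf s\beta_F)$. Now Proposition~\ref{prop-Jacobi}(c) and the proof of Theorem~\ref{thm-BS} give the first assertion.

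In all three types $\so(V)^\g\subset\g$. So every deformation map has the form $K=d(\mathsf s\beta)$ with $\beta\in\bigoplus_{k\geq0}\Pc^k(\g)$. The element $\beta_F$ for $F=u^{r-1+k}$ has degree $k$ in type A and $2k$ otherwise. By Lemma~\ref{lem-classical}, these elements span that space.
\end{proof}

\begin{rem} In type A the $A_F$ are the algebras $\Hc_\xi$. In terms of the polynomial $w$ of \cite[Sec.~4.3]{FS}, one can take $F(u)=-2(u-\half)^{n-1}w(u-\half)$. In types B and D they are the algebras of \cite{Ts}.
\end{rem}

\subsection{Harish-Chandra modules}
We fix $F$ and $A=A_F$. A \emph{Harish-Chandra module} is an $A$-module of the form $M=\bigoplus_\la M_\la\ot V_\la$ as a $\g$-module. The multiplicity spaces $M_\la$ may be arbitrary. Every irreducible $A$-module with a non-zero finite-dimensional $\g$-submodule is of this kind.

Fix a non-zero $\g$-map $V\ot V_\la\to V_{\la'}$ for each ordered pair of neighbors. An equivariant action of $V$ on $M$ then amounts to a family of linear maps $T_{\la'\la}:M_\la\to M_{\la'}$, which we call \emph{steps}. The multiplicity space of $V_\mu$ in $M\ot S$ is
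\[ (M\ot S)_\mu=\bigoplus_{\ep}M_{\mu-\ep/2}\ , \]
where summands with non-dominant index are zero. We picture the summands at the vertices of a cube. On this space $D=\sum_{i\in\Ic}D_i$, where $D_i$ changes the sign $\ep_i$ and $D_0$ preserves $\ep$.

Let $\la=\mu-\ep/2$ and $\la'=\la+\ep_ie_i$. If $\la'$ is not a neighbor of $\la$, then $D_i$ vanishes on $M_\la$. Otherwise $D_i$ acts on $M_\la$ as $T_{\la'\la}$ times a scalar independent of $M$. The two fixed maps between $\la$ and $\la'$ give a composite $V_\la\ot V\to V_{\la'}\to V_\la\ot V$, which is a non-zero multiple of $P_{\la'}$. So $D_i^2$ acts on $M_\la$ as this multiple of $T_{\la\la'}T_{\la'\la}\ot cP_{\la'}c^*$. Lemma~\ref{lem-6j} gives
\begin{equation}\label{eq-loop}
 \delta_i(\mu)\,D_i^2|_{M_\la}=C'(\la,\la')\,T_{\la\la'}T_{\la'\la}
\end{equation}
with $C'(\la,\la')\neq0$ independent of $\ep$ and $M$. In particular, the coefficient of each step in $D_i$ is non-zero.

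\begin{prop}\label{prop-chi} For every Harish-Chandra module $M$ there is a unique polynomial $\chi$ with coefficients in $\End_A(M)$ such that $\deg(\chi-F)<r$ and
\begin{equation}\label{eq-Clifford}
 D_i^2=\frac{\chi(u_i)}{\delta_i(\mu)}\ ,\qquad D_iD_j+D_jD_i=0\quad(i\neq j)
\end{equation}
on every space $(M\ot S)_\mu$. The coefficient of $u^{r-1}$ in $\chi-F$ is $z$.
\end{prop}
\begin{proof} By Proposition~\ref{prop-AF}, $D^2=z+F[\mu]$ preserves each vertex of the cube. Sorting the terms of $D^2$ by the signs they change gives the anticommutation relations and $\sum_iD_i^2=z+F[\mu]$.

For $\ep$ admissible for $\la$ and $\mu=\la+\ep/2$, Lagrange interpolation gives a unique polynomial $\chi_{\la,\ep}$ over $\End(M_\la)$ with $\deg(\chi_{\la,\ep}-F)<r$ and $\chi_{\la,\ep}(u_i)=\delta_i(\mu)D_i^2|_{M_\la}$ for all $i$. The coefficient of $u^{r-1}$ in $\chi_{\la,\ep}-F$ is $\sum_iD_i^2-F[\mu]=z$.

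Suppose two admissible sign vectors differ only in the $j$-th entry. The difference of the two polynomials has degree at most $r-2$. By \eqref{eq-loop} it vanishes at the $r-1$ nodes $u_i$, $i\neq j$, so it is zero. By (S1), $\chi_\la=\chi_{\la,\ep}$ is independent of $\ep$.

Each $D_j$ commutes with all $D_i^2$, so it intertwines the polynomials $\chi_\la$ at the vertices of the cube. By (S2), every step occurs in some $D_j$. Hence the coefficients of $\chi=\bigoplus_\la\chi_\la$ commute with all steps.
\end{proof}

If $M$ is irreducible, it has countable dimension, so $\End_A(M)=\CC$ and $\chi$ is an ordinary polynomial. We call it the \emph{characteristic polynomial} of $M$. The coordinates $\ell_i$ of all $\la$ with $M_\la\neq0$ then lie in a single coset $\Lambda\in\CC/\ZZ$. In types B and D, $\Lambda$ is $\ZZ$ or $\half+\ZZ$, and only these cosets are considered below. We order numbers with real difference in the usual way.

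\begin{defn}[walls, chambers, boxes] Given $\chi\in\CC[u]$ and $\Lambda$, a \emph{wall} is a number $t\in\Lambda+\half$ with $\chi(u(t))=0$. The walls cut $\Lambda$ into intervals, called \emph{chambers}. A \emph{box} is a product $Q=Q_1\times\dots\times Q_n$ of chambers. It is \emph{dominant} if $\ell-\rho$ is dominant for all $\ell\in Q$. This means $Q_1>\dots>Q_n$, and in addition $Q_n>0$ in type B and $Q_{n-1}>-Q_n$ in type D.
\end{defn}

\begin{lem}\label{lem-walls} Suppose that $\chi$ has scalar coefficients on $M$ and that $M_\la\neq0$. Let $\la'=\la\pm e_i$ with $i\geq1$, and let $t=\ell_i\pm\half$. If $\la'$ is dominant, then $T_{\la\la'}T_{\la'\la}=\chi(u(t))/C'(\la,\la')$. If not, then $t$ is a wall. In type B, $T_{\la\la}^2=\chi(0)/C'(\la,\la)$ if $\la_n>0$, and $\chi(0)=0$ if $\la_n=0$.
\end{lem}
\begin{proof} The formulas follow from \eqref{eq-loop}, \eqref{eq-Clifford} and (S2). If $\la+\ep_ie_i$ is not a neighbor for some admissible $\ep$, then $D_i=0$ on $M_\la$ and $\chi(u_i)=0$. Taking $\ep=(1,\dots,1)$ settles all weights $\la+e_i$ and the direction $0$.

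Let $\la-e_i$ be non-dominant. If $\la_i=\la_{i+1}$, then $t=\ell_{i+1}+\half$ and $\la+e_{i+1}$ is non-dominant, so we are done. In type B there remains $i=n$. Then either $\la_n=0$ and $t=0$, or $\la_n=\half$ and $(1,\dots,1,-1)$ is admissible. In type D there remains $\la_{n-1}=-\la_n$ with $i\geq n-1$. The admissible vector $(1,\dots,1,-1)$ shows that $\ell_n-\half$ is a wall, and so is its negative $\ell_{n-1}-\half$.
\end{proof}

\begin{thm}\label{thm-class} Let $\chi\in\CC[u]$ satisfy $\deg(\chi-F)<r$, and let $Q$ be a dominant box for $\chi$ and some coset $\Lambda$. There is an irreducible Harish-Chandra module $M$ with characteristic polynomial $\chi$ and
\[ M\cong\bigoplus_{\ell\in Q}V_{\ell-\rho}\qquad\text{as a $\g$-module.} \]
It is unique up to isomorphism, except in type B when $\chi(0)\neq0$. In that case there are exactly two, exchanged by the automorphism $v\mapsto-v$. Every irreducible Harish-Chandra module arises in this way, and it is finite-dimensional if and only if $Q$ is bounded.
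\end{thm}
\begin{proof} \emph{Paths.} Let $M$ be any Harish-Chandra module on which $\chi$ is scalar, and call a composite of steps a path. The submodule generated by $N\ot V_\la$, for $N\subset M_\la$, has multiplicity spaces spanned by the images of $N$ under paths.

Two consecutive steps in different directions lie in a common cube, by (S2) applied at the middle weight. By \eqref{eq-Clifford}, their composite is zero or a multiple of the path with the two directions interchanged. Two consecutive steps going back and forth compose to a scalar, by Lemma~\ref{lem-walls}. So, up to a scalar, every path can be sorted by direction and freed of backtracking. In particular, closed paths at $\la$ act on $M_\la$ by polynomials in $T_{\la\la}$. Here we put $T_{\la\la}=0$ if $\la$ is not its own neighbor.

\emph{The $\g$-types.} Let $M$ be irreducible and $M_\la\neq0$. Since $T_{\la\la}^2$ is a scalar, $T_{\la\la}$ has an eigenline in $M_\la$. This line generates $M$, so $\dim M_\la=1$.

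Let $\la'=\la\pm e_i$ and $t=\ell_i\pm\half$. If $T_{\la'\la}\neq0$, then some path from $\la'$ to $\la$ is non-zero. Sorting it shows that $T_{\la\la'}\neq0$, so $t$ is not a wall by Lemma~\ref{lem-walls}. Conversely, if $t$ is not a wall, that lemma shows that $\la'$ is dominant and $T_{\la'\la}\neq0$. Hence the shifted highest weights of $M$ fill exactly one box, which is dominant.

\emph{Uniqueness.} Let $M,M'$ be irreducible with the same $\chi$, both containing $V_\la$, and with the same scalar $T_{\la\la}$. Then $\chi$ is scalar on $M\oplus M'$, and a diagonal line in $M_\la\oplus M'_\la$ is stable under closed paths. It generates a proper submodule mapping onto both summands, so $M\cong M'$. By Lemma~\ref{lem-walls}, $T_{\la\la}=0$ except in type B with $\chi(0)\neq0$. There it takes one of two opposite non-zero values, and $v\mapsto-v$ exchanges them.

\emph{Existence.} For $1\leq k\leq r-1$ let $t_k$ be the lower wall of $Q_k$, which exists because $Q$ is dominant. Then $Q$ lies in the set of all $\ell\in\Lambda^n$ satisfying
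\[ \ell_1>t_1>\dots>t_{n-1}>\ell_n\ ,\qquad \ell_1>t_1>\dots>\ell_n>t_n\ ,\qquad \ell_1>t_1>\dots>t_{n-1}>|\ell_n| \]
in types A, B, D respectively, and $t_n\geq0$ in type B.

We first realize this set for the undeformed algebra $A_0$. The quadric $\tri{v,v}=1$ in $V$ is the homogeneous space $\GL_n/\GL_{n-1}$ or $\Spin_N/\Spin_{N-1}$. Let $M^0$ be the space of algebraic sections of an irreducible homogeneous vector bundle on it, where $V$ acts by multiplication with linear functions. In type A we allow a twist by a character of $\g$. Submodules of $M^0$ are homogeneous subbundles, so $M^0$ is an irreducible $A_0$-module. By Frobenius reciprocity and the interlacing branching rules (\cite[Ch.~8]{GW}), we can choose the bundle so that the shifted highest weights of $M^0$ form the displayed set.

On $M^0$ we have $z=\Omega=1$, so its characteristic polynomial $\chi^0$ is monic of degree $r-1$. By what we have proved, the $t_k$ are walls for $\chi^0$. Hence $\chi^0=\prod_k(u-u(t_k))$, and $\chi=f\chi^0$ for a polynomial $f$.

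Now define a new action of $V$ on the $\g$-module $M^0$. Multiply each step $T_{\la+e_i,\la}$ by $f(u(\ell_i+\half))$, multiply each $T_{\la\la}$ by a fixed square root of $f(0)$, and leave the steps $T_{\la-e_i,\la}$ unchanged. On a cube, write $D_i=D_i^++D_i^-$ for $i\geq1$, according to whether $\la_i$ increases or decreases. The change multiplies $D_i^+$ by the constant $f(u_i)$. The anticommutation relations hold separately for these homogeneous components, so they persist, while $D_i^2$ is multiplied by $f(u_i)$ for every $i\in\Ic$. Thus \eqref{eq-Clifford} holds with $\chi$, and
\[ D^2=\chi[\mu]=z_0+F[\mu]\ , \]
where $z_0$ is the coefficient of $u^{r-1}$ in $\chi-F$. So $D^2=z_0+\Delta_C(\beta_F)$ on $M^0\ot S$. For any action of $V$, the $\Lambda^2V$-component of $D^2$ is $\half\sum[v_k,v_l]\ot v^k\wedge v^l$. Comparing these components shows that the new action satisfies the relations of $A_F$.

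Finally, take $\la$ with $\ell\in Q$, and an irreducible quotient of the submodule generated by $V_\la$. It contains $V_\la$ and has characteristic polynomial $\chi$, so its box is $Q$.
\end{proof}

\subsection{Dirac cohomology for $A_F$}

\begin{defn}[corners] A \emph{corner} of a dominant box $Q$ is a tuple $m$ such that $m-\rho$ is dominant and each $m_i$ is a wall bounding $Q_i$.
\end{defn}

\begin{thm}\label{thm-Dirac} Let $M$ be an irreducible Harish-Chandra module with characteristic polynomial $\chi$ and box $Q$. In type B with $\chi(0)\neq0$ we have $H^D(M)=0$. In all other cases
\[ H^D(M)\cong\bigoplus_{m\text{ a corner of }Q}V_{m-\rho}\ . \]
\end{thm}
\begin{proof} We work on a non-zero space $(M\ot S)_\mu$. By \eqref{eq-Clifford},
\[ DD_i+D_iD=2\chi(u_i)/\delta_i(\mu)\qquad\text{for all }i\in\Ic\ . \]
If some $\chi(u_i)$ is non-zero, this shows $\ker D\subset\im D$, and $\mu$ does not contribute. Otherwise every $m_i$ is a wall, and $\chi(0)=0$ in type B. Then at most one of $m_i\pm\half$ lies in $Q_i$, and one does exactly when $m_i$ bounds $Q_i$. So the space is non-zero exactly when $m$ is a corner, and it is then a line. As $D^2=0$ on this line, $D=0$ and $V_\mu$ contributes once.
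\end{proof}

\begin{cor}\label{cor-fd} Let $M$ be finite-dimensional and irreducible. Except in type B with $\chi(0)\neq0$, the Dirac cohomology of $M$ is non-zero and determines $M$ among finite-dimensional irreducible modules. For $M=L(\la)$ in type A, it is the sum of the modules $V^{(I)}$ of \textup{\cite[Sec.~4.3]{FS}}.
\end{cor}
\begin{proof} The tuple of upper walls is a corner, because $(1,\dots,1)$ is always admissible. It is the largest corner in every coordinate. Its nodes are $r$ distinct roots of $\chi$, so it determines $\chi$ and then $Q$. In type A, the highest weight of $V^{(I)}$ is obtained by taking the lower wall for $i\in I$ and the upper wall for $i\notin I$, whenever the result is dominant.
\end{proof}

In type A we can decide the same question for all irreducible Harish-Chandra modules. Grade $S$ by the number of negative coordinates of a weight. A corner using $k$ lower walls lies in degree $k$, so $H^D(M)$ is graded.

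\begin{cor}\label{cor-A} Let $M$ be an irreducible Harish-Chandra module for $\Hc_\xi$, and let $N\geq n-1$ be the number of walls for its data $(\chi,\Lambda)$.
\begin{enumerate}
\item[(a)] If $N=n-1$, then $H^D(M)=0$.
\item[(b)] If $N=n$, then $H^D(M)$ is irreducible. Exactly $n+1$ irreducible Harish-Chandra modules have this Dirac cohomology, one in each degree $0,\dots,n$.
\item[(c)] If $N>n$, then $H^D(M)$ is non-zero, and as a $\gl_n$-module it determines $M$ among all irreducible Harish-Chandra modules.
\end{enumerate}
In particular, a non-zero graded Dirac cohomology always determines $M$.
\end{cor}
\begin{proof} Group $Q_1,\dots,Q_n$ into maximal strings of adjacent chambers. A string of $k$ chambers has $k+1$ endpoints, where we count $\pm\infty$. The corners are obtained by omitting exactly one endpoint from each string, and infinite endpoints must be omitted. So there is no corner exactly when a string has two infinite endpoints, that is, when $N=n-1$. This proves (a) and the non-vanishing in the other cases.

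Any corner determines $\Lambda$, and it determines $\chi$ because $\deg(\chi-F)<n$. If $N=n$, a box is given by leaving out one of the $n+1$ chambers. Its only corner consists of all the walls, and its degree is the number of chambers above the one left out. This proves (b).

Let $N>n$. A bounded chamber belongs to a bounded string if and only if two corners differ by exchanging its two walls. So the bounded strings are determined. The walls occurring in every corner are the finite endpoints of the unbounded strings. They consist of the $k$ largest and the $k'$ smallest walls, where $k$ and $k'$ are the lengths of these strings. Since $k+k'\leq n<N$, some other wall separates the two groups, so $k$ and $k'$ are determined as well.
\end{proof}

\begin{rem} In type A, the operator $D^+=\sum_iD_i^+=\sum_ay_a\ot x_a$ is, up to a twist by $\half\Tr$, the differential computing $H^*(\h,M)$. Since $D^+D_i^-+D_i^-D^+=D_i^2$, the proof of Theorem~\ref{thm-Dirac} applies to $D^+$ too. Hence $H^D(M)\cong H^*(\h,M)\ot\half\Tr$ for every irreducible Harish-Chandra module $M$. For unitary modules of Hermitian groups such an isomorphism is proved in \cite{HPR}.
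\end{rem}

We end with an example of each kind.

\begin{expl} Consider the $\gl_2$-example of \cite[Sec.~4.3]{FS}, with $\la=(\frac52,\half)$ and $w(y)=\frac{27}2y+y^2-\frac32y^3$. Here $\Lambda=\ZZ$ and
\[ \chi(u)=(u-\tfrac72)(u-\half)(u+\tfrac52)(3u-\tfrac72)\ ,\qquad Q=\{1,2,3\}\times\{-2,-1,0\}\ . \]
The three corners give $\mu=(3,1),(3,-2),(0,-2)$. At $\mu=(2,0)$ we find $D_1^2=-\frac{40}3$ and $D_2^2=\frac{40}3$. This explains why that weight lies in $\ker D^2$ but not in the Dirac cohomology. There are five more irreducible Harish-Chandra modules with the same $\chi$ and $\Lambda$. They are infinite-dimensional, and each is determined by its Dirac cohomology.
\end{expl}

\begin{expl} Let $\g=\so_3$. A finite-dimensional irreducible module is given by $\chi$ and two consecutive walls $t>t'\geq0$, and by a sign if $\chi(0)\neq0$. It has dimension $t^2-t'^2$. Its Dirac cohomology vanishes if $\chi(0)\neq0$. If $\chi(0)=0$, it is the sum of the irreducible $\so_3$-modules of dimensions $2t$ and $2t'$, the second being absent when $t'=0$.
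\end{expl}

\end{document}
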